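\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the cohomology decomposition]{A short proof of the cohomology decomposition of almost complex 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact almost complex 4-manifold $(M,J)$, Draghici, Li and Zhang \cite{DLZ} proved that $H^2(M;\mathbb R)$ is the direct sum of the subgroups $H_J^+$ and $H_J^-$ of classes having a $J$-invariant, respectively, a $J$-anti-invariant representative. This note deduces their theorem in a few lines from the classical Hodge theorem. The sum of the invariant and the exact 2-forms contains all coexact 2-forms. It therefore has an orthogonal complement, which is the space of closed anti-invariant forms, and both halves of the theorem follow at once.
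\end{abstract}

\maketitle

\section{Introduction}

In this note we consider the subgroups $H_J^{\pm}\subseteq H^2(M;\mathbb R)$ that Li and Zhang \cite{LZ} attached to a compact almost complex manifold $(M,J)$. The basic result about them is Theorem 2.3 of Draghici, Li and Zhang \cite{DLZ}: in dimension 4 they are complementary, whatever $J$ is. The restriction on the dimension is necessary, by Example 3.3 of Fino and Tomassini \cite{FT}. Our purpose is to simplify the proof of this theorem.

\vspace{0.2cm}

We know of two earlier routes to it. The proof in \cite{DLZ} treats the intersection and the sum of the two subgroups separately. For the sum it argues by contradiction, building a closed invariant form from the trace of a self-dual harmonic form. Hind and Tomassini \cite{HT} follow the same plan on complete manifolds. The other route applies Fredholm theory to a second order operator on anti-invariant forms, which Lejmi \cite{Le} showed to be elliptic (see also \cite{DLZ2}, \cite{TWZZ}).

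\vspace{0.2cm}

The proof in section 2 works with a single vector space,
$$W=\{\text{$J$-invariant 2-forms}\}+\{\text{exact 2-forms}\}.$$
Since $\alpha-*\alpha$ is always $J$-invariant, $W$ contains the coexact forms as well. Splitting $W$ off orthogonally is then finite dimensional linear algebra, and this splitting, restricted to closed forms, is the theorem. No test form is constructed and no new operator is introduced. The only result quoted is the Riemannian Hodge theorem, which does not involve $J$ and is also the starting point of \cite{DLZ}. Section 2 ends with an account of what is borrowed from the earlier proofs and what is removed.

\vspace{0.2cm}

In section 3 we recover the estimates of \cite{DLZ} for the dimensions $h_J^{\pm}$ of $H_J^{\pm}$ when $J$ is tamed by a symplectic form. These were motivated by Donaldson's question \cite{D} of whether such a $J$ has a compatible symplectic form. An affirmative answer is announced in the recent preprint \cite{O}; we make no use of it.

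\vspace{0.2cm}

{\bf Convention:} Manifolds have no boundary, and all forms are real and smooth. In particular, orthogonal complements are taken inside the space of smooth forms.

\section{Cohomology decomposition in dimension 4}

\subsection{The groups $H_J^{\pm}$}

Let $(M,J)$ be a compact almost complex manifold, oriented by $J$, and let $\Omega^k$ be its space of $k$-forms. The involution $\alpha\mapsto\alpha(J\cdot,J\cdot)$ of $\Lambda^2$ has $(\pm1)$-eigenbundles $\Lambda_J^{\pm}$. Their sections form the spaces $\Omega_J^+$ of $J$-invariant and $\Omega_J^-$ of $J$-anti-invariant forms. We write $\alpha=\alpha'+\alpha''$, with $\alpha'\in\Omega_J^+$ and $\alpha''\in\Omega_J^-$.

\begin{definition} (\cite{LZ})
The closed forms in $\Omega_J^{\pm}$ make up a space $\mathcal Z_J^{\pm}$, whose image in $H^2(M;\mathbb R)$ is denoted by $H_J^{\pm}$. One calls $J$ {\it $C^{\infty}$-pure} when $H_J^+\cap H_J^-=0$, and {\it $C^{\infty}$-full} when $H_J^++H_J^-=H^2(M;\mathbb R)$.
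\end{definition}

\subsection{The decomposition of $\Omega^2$ and of $H^2(M;\mathbb R)$}

We prove the theorem of Draghici, Li and Zhang together with a version of it for forms.

\begin{theorem}\label{main}
Let $J$ be any almost complex structure on a compact 4-manifold $M$. Then
\begin{equation}\label{forms}
\Omega^2=(\Omega_J^++d\Omega^1)\oplus\mathcal Z_J^- .
\end{equation}
Consequently $J$ is $C^{\infty}$-pure and full, that is,
\begin{equation}\label{classes}
H^2(M;\mathbb R)=H_J^+\oplus H_J^- .
\end{equation}
\end{theorem}

Two standard facts enter the proof. Fix a Riemannian metric $g$ with $g(J\cdot,J\cdot)=g$. Let $*$ be its Hodge operator, and let
$$(\alpha,\beta)=\int_M\langle\alpha,\beta\rangle\,d\mu_g=\int_M\alpha\wedge*\beta$$
be the $L^2$ product. The first fact is the Hodge theorem (\cite{W}, Theorem 6.8). On a compact oriented Riemannian 4-manifold, the space $\mathcal H_g$ of harmonic 2-forms is finite dimensional, and there is an orthogonal decomposition
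\begin{equation}\label{hodge}
\Omega^2=\mathcal H_g\oplus d\Omega^1\oplus *d\Omega^1 .
\end{equation}
The last summand is the usual $\delta\Omega^3$, since $\delta=-*d*$.

The second fact is pointwise.

\begin{lemma}\label{linear}
The bundles $\Lambda_J^+$ and $\Lambda_J^-$ are orthogonal, and
\begin{equation}\label{star}
*\beta=\beta \ \text{ for } \beta\in\Omega_J^-,\qquad
\alpha-*\alpha\in\Omega_J^+ \ \text{ for } \alpha\in\Omega^2 .
\end{equation}
\end{lemma}

\begin{proof}
The two bundles are the eigenbundles of an isometric involution, so they are orthogonal. In the coframe dual to an orthonormal frame $e_1$, $e_2=Je_1$, $e_3$, $e_4=Je_3$, the bundle $\Lambda_J^-$ is spanned by $e^1\wedge e^3-e^2\wedge e^4$ and $e^1\wedge e^4+e^2\wedge e^3$, and $*$ fixes both. As $*$ is symmetric on $\Lambda^2$, we get $\langle\alpha-*\alpha,\beta\rangle=\langle\alpha,\beta-*\beta\rangle=0$ for all $\beta\in\Lambda_J^-$.
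\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $W=\Omega_J^++d\Omega^1$. For every 1-form $\theta$, \eqref{star} gives
\begin{equation}\label{key}
*d\theta=d\theta-(d\theta-*d\theta)\in W .
\end{equation}
So $W$ contains the last two summands of \eqref{hodge}, and hence equals $(W\cap\mathcal H_g)\oplus d\Omega^1\oplus*d\Omega^1$. Taking the orthogonal complement of $W\cap\mathcal H_g$ in the finite dimensional space $\mathcal H_g$, we obtain $\Omega^2=W\oplus W^{\perp}$.

A form $\beta$ is orthogonal to $\Omega_J^+$ exactly when it is anti-invariant (pair it with $\beta'$). By Stokes' theorem, it is orthogonal to $d\Omega^1$ exactly when $d*\beta=0$. Since $*\beta=\beta$ on $\Omega_J^-$, we have $W^{\perp}=\mathcal Z_J^-$. This proves \eqref{forms}.

Now write a closed 2-form as $\gamma+d\theta+\beta$, with $\gamma\in\Omega_J^+$ and $\beta\in\mathcal Z_J^-$. Then $\gamma$ is closed too, so $J$ is $C^{\infty}$-full. A form in $\mathcal Z_J^-$ whose class lies in $H_J^+$ belongs to $W\cap W^{\perp}=0$, so $J$ is $C^{\infty}$-pure.
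\end{proof}

\begin{remark}\label{dense}
The argument does not need $\Lambda_J^{\pm}$ to be bundles over all of $M$. Let $(M,g)$ be a compact oriented Riemannian 4-manifold, and suppose that $J$, compatible with $g$ and the orientation, is given only on an open dense set $U$. Let $\Omega_J^{\pm}$ consist of the smooth forms on $M$ which have the corresponding type on $U$. By continuity, \eqref{star} still holds and $\Omega_J^+\perp\Omega_J^-$. A form $\beta$ orthogonal to $\Omega_J^+$ lies in $\Omega_J^-$, as one sees by pairing it with $\chi\beta'$ for bump functions $\chi\geq0$ supported in $U$. The rest of the proof is unchanged, so \eqref{forms} and \eqref{classes} remain true.
\end{remark}

\begin{remark}
An analytic input such as \eqref{hodge} is to be expected in any proof, because \eqref{classes} implies that each closed 1-form $u$ on a compact Riemann surface $\Sigma$ is cohomologous to a harmonic one. Indeed, take the product complex structure on $\Sigma\times T^2$, with $J\partial_x=\partial_y$ on $T^2$, and write
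$$u\wedge dx=\gamma_++\gamma_-+d\theta,\qquad \gamma_{\pm}\in\mathcal Z_J^{\pm}.$$
After averaging, $\gamma_{\pm}$ and $\theta$ are $T^2$-invariant. By Cartan's formula, the forms $u_{\pm}=\gamma_{\pm}(\cdot,\partial_x)|_{\Sigma}$ and $u_{\pm}\circ J=\mp\gamma_{\pm}(\cdot,\partial_y)|_{\Sigma}$ are closed, so $u_{\pm}$ are harmonic. The same formula gives $u=u_++u_-+d(\theta(\partial_x))$ on $\Sigma$.
\end{remark}

\subsection{Relation to the earlier proofs}

\subsubsection{The argument of Draghici, Li and Zhang}
Both facts recalled above are used in \cite{DLZ}. So is the idea behind \eqref{key}, that a coexact form can be traded for an exact one at the cost of an anti-self-dual form. It appears in Lemma 2.4 there, and again in Proposition 2.1 and Lemma 2.2 of Draghici and Zhang \cite{DZ}, where it yields $d\Omega_J^+=d\Omega^2$. For Lie algebras, where all spaces are finite dimensional, annihilators of closed, exact and invariant forms are used systematically by Li and Tomassini \cite{LT}.

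What changes is the deduction. The proof in \cite{DLZ} goes through the following steps:
\begin{itemize}
\item[(a)] the splitting of $H^2(M;\mathbb R)$ into self-dual and anti-self-dual classes;
\item[(b)] a lemma relating the Hodge components of a self-dual form;
\item[(c)] the description of $H_J^-$ as the self-dual harmonic forms pointwise orthogonal to the fundamental form $F=g(J\cdot,\cdot)$;
\item[(d)] for purity, two evaluations of a cup product square;
\item[(e)] for fullness, the choice of a self-dual harmonic form $\alpha$ that is cup product orthogonal to both subgroups, the correction of $\langle\alpha,F\rangle F$ to a closed invariant form by (b), and a further cup product computation which gives a contradiction.
\end{itemize}
Here (b) is reduced to the identity \eqref{key}, steps (a) and (c) are not needed, and (d) and (e) are both replaced by the computation of $W^{\perp}$. Neither the fundamental form nor the cup product appears. The reason for the saving is that the invariant forms in $W$ are not required to be closed. This makes $W^{\perp}$ evident, and closedness comes for free in the last paragraph of the proof.

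\subsubsection{Lejmi's operator}
The identity \eqref{forms} is equivalent to
$$\Omega_J^-=(d\Omega^1)''\oplus\mathcal Z_J^-,$$
which is recorded in section 2 of Tan, Wang, Zhang and Zhu \cite{TWZZ}. So our contribution is the proof of \eqref{forms}, and the statement itself is known. In \cite{TWZZ} it is obtained from the operator $P\psi=(d\delta\psi)''$ on $\Omega_J^-$. One has to show that $P$ is self-adjoint and elliptic with kernel $\mathcal Z_J^-$ (\cite{Le}, Lemma 4.1; see \cite{DLZ2}, Lemma 2.3, when $F$ is not closed), and then invoke the Fredholm theorem for general elliptic operators on vector bundles. The proof above dispenses with the operator, its symbol and this general theorem. It also applies in the setting of Remark \ref{dense}, where there need not be a bundle over $M$ for $P$ to act on.

\section{Estimates for $h_J^{\pm}$ in the tamed case}

Let $(M,J)$ again be a compact almost complex 4-manifold, and let $(b^+,b^-)$ be the signature of its cup product form. For a closed 2-form $\alpha$ and $\beta\in\mathcal Z_J^-$, \eqref{star} gives $[\alpha]\cup[\beta]=(\alpha,\beta)$. Thus the cup product is positive definite on $H_J^-$, and the sum \eqref{classes} is orthogonal for it. In particular
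$$h_J^++h_J^-=b^++b^-,\qquad h_J^-\leq b^+,\qquad h_J^+\geq b^- .$$
A symplectic form $\omega$ {\it tames} $J$ if $\omega(v,Jv)>0$ for all $v\neq0$. In that case both inequalities are strict, and no further Hodge theory is needed to see it.

\begin{theorem} {\rm (\cite{DLZ}, Theorem 3.3)}
If a symplectic form $\omega$ tames $J$, then $h_J^-\leq b^+-1$ and $h_J^+\geq b^-+1$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, there is $\beta\in\mathcal Z_J^-$ with $\mathfrak a=[\omega-\beta]\in H_J^+$. Since $\omega'(v,Jv)=\omega(v,Jv)>0$, the form $\omega'$ is the fundamental form of a $J$-invariant metric, so $\omega'\wedge\omega'>0$. By Lemma \ref{linear},
$$\mathfrak a\cup\mathfrak a=\int_M\omega'\wedge\omega'+(\omega''-\beta,\,\omega''-\beta)>0 .$$
As $\mathfrak a$ is cup product orthogonal to $H_J^-$, the space $\mathbb R\mathfrak a\oplus H_J^-$ is positive definite. Hence $1+h_J^-\leq b^+$, and the bound for $h_J^+$ follows.
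\end{proof}

\end{document}
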